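\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb P}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\cd}{\operatorname{cd}}

\begin{document}

\title[Bloch's map over global, local and valued fields]{Bloch's map for torsion zero-cycles over global, local and valued fields}
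\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexandrou and Schreieder showed that Bloch's map on torsion zero-cycles is not injective for certain threefolds over a suitable transcendental extension of a given field. We construct such threefolds over every field with a discrete valuation, for every prime $\ell$ different from the characteristic. They have a rational point, and the kernel contains any prescribed finite abelian $\ell$-group. It follows that Bloch's map is injective on the zero-cycles of all smooth projective varieties over a finitely generated field if and only if the field is finite. The construction applies to non-discrete valuations as well and gives a similar classification for non-real henselian fields. We also show that injectivity fails for Fano hypersurfaces over every infinite finitely generated field, at every prime different from the characteristic.
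\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ and a prime $\ell$ different from its characteristic. For a smooth $k$-variety $X$, Alexandrou and Schreieder \cite{AS} constructed a homomorphism
\begin{align}\label{eq:lambda}
\lambda_X^i:\CH^i(X)[\ell^\infty]\longrightarrow \frac{H^{2i-1}(X,\Q_\ell/\Z_\ell(i))}{M^{2i-1}(X)},
\end{align}
which for projective varieties over algebraically closed fields is the map of Bloch \cite{bloch}; we recall it in Section \ref{sec:prelim}. It refines Jannsen's cycle class map \cite{jannsen} on torsion cycles. By \cite{Ale-two}, it agrees up to sign with the cycle class map to \'etale motivic cohomology.

The map $\lambda_X^i$ is injective for $i\leq 2$ by \cite[Theorem 1.1]{AS}. For $X$ projective and $i=\dim X$, it is injective if $k$ is algebraically closed \cite{roitman,bloch} or finite \cite{KS,CTSS}. The main result of \cite{AS} is that this form of Roitman's theorem does not hold over all fields: there is a finitely generated extension $K/k$ and a smooth projective threefold over $K$ for which $\lambda^3$ is not injective \cite[Theorem 1.2]{AS}. The field $K$ obtained there has transcendence degree at least two over $k$, and the threefold has no rational point. An example with a rational point is given in \cite[Theorem 1.5]{AS} for $\ell=2$, over some finitely generated transcendental extension of $\Q$.

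These results do not say what happens over a prescribed field, such as $\Q$, $\F_p(t)$, $\Q_p$ or $\C(t)$. Our main theorem settles this for a large class of fields. Valuations may have arbitrary rank and arbitrary residue characteristic.

\begin{theorem}\label{thm:main}
Let $k$ be a field and let $\ell$ be a prime invertible in $k$. Assume that $k$ admits a nontrivial valuation whose henselization has finite extensions of degree divisible by arbitrarily large powers of $\ell$. Then for every finite abelian $\ell$-group $G$ there is a smooth projective geometrically integral threefold $X$ over $k$ such that $X(k)\neq\emptyset$ and $\ker(\lambda_X^3)$ contains a subgroup isomorphic to $G$.
\end{theorem}

The assumption holds whenever the value group is not $\ell$-divisible, as one sees by adjoining $\ell^m$-th roots of an element whose value is not divisible by $\ell$. The theorem therefore applies to all number fields, to all function fields of positive transcendence degree over any field, to all non-archimedean local fields (including $\Q_\ell$), to Laurent series fields, and to $\Q^{ab}$. The dimension three is the smallest possible. Over finitely generated fields, Chow groups are expected to be finitely generated, so that an infinite kernel is not expected there.

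Combined with the known injectivity results, Theorem \ref{thm:main} gives a complete answer for two classes of fields.

\begin{corollary}\label{cor:classification}
Let $\ell$ be a prime invertible in a field $k$, and consider the property
\begin{itemize}
\item[$(R_\ell)$] $\lambda_X^{\dim X}$ is injective for every smooth projective $k$-variety $X$.
\end{itemize}
\begin{enumerate}
\item If $k$ is finitely generated, then $(R_\ell)$ holds if and only if $k$ is finite.
\item Let $k$ be henselian with respect to a nontrivial valuation; if $\ell=2$, assume that $k$ is not formally real. Then $(R_\ell)$ holds if and only if all finite extensions of $k$ have degree prime to $\ell$.
\end{enumerate}
\end{corollary}

We also obtain \cite[Corollaries 1.3 and 1.4]{AS} without extending the ground field.

\begin{corollary}\label{cor:range}
Let $k$ and $\ell$ be as in Theorem \ref{thm:main} and let $3\leq i\leq d$. Then there is a smooth projective geometrically integral $k$-variety $X$ of dimension $d$ with $X(k)\neq\emptyset$ such that neither $\lambda_X^i$ nor Jannsen's map $\CH^i(X)[\ell^\infty]\to H^{2i}_{cont}(X,\Z_\ell(i))$ is injective.
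\end{corollary}

For $i=d=3$ and $k=\Q$, this answers the case $i=3$ of \cite[Question 1.7(b)]{SS}, which is also question (c) in the introduction of \cite{CTSc}. Zero-cycles with trivial cycle class were found earlier on surfaces over local and strictly local fields \cite{PS,EW} and over function fields over number fields \cite{CTSc}. These examples concern other cycle class maps; on a surface, (\ref{eq:lambda}) is always injective.

The introduction of \cite{AS} asks whether $\lambda_X^{\dim X}$ is injective if $X$ is geometrically rationally connected. A counterexample for $\ell=2$ over the function field of a complex threefold can be extracted from Ottem's recent note \cite[Theorem 1.1 and Proposition 3.1]{ottem}; for the coarser $2$-adic cycle class map over $\Q_3$, see \cite[Proposition 6.2]{PS}. We show that the answer is negative for every prime, and already over $\Q$.

\begin{theorem}\label{thm:fano}
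Let $k$ be an infinite finitely generated field, a non-archimedean local field, or a finitely generated extension of transcendence degree at least two of an arbitrary field. Let $\ell$ be a prime invertible in $k$ and let $r\geq 1$. Then there is a smooth, geometrically separably rationally connected Fano hypersurface $X\subset\CP^N_k$ such that $X(k)\neq\emptyset$ and $\ker(\lambda_X^{\dim X})$ contains an element of order $\ell^r$.
\end{theorem}

As in \cite{schoen,AS}, the cycles in Theorem \ref{thm:main} are products of a codimension two cycle with a torsion divisor class. The threefold, however, is not a product but a diagonal quotient $X=(S\times C)/\mu_n$, where $n$ is a power of $\ell$, $C$ is a curve and $T=S/\mu_n$ is a Godeaux--Serre surface. By Poincar\'e duality, the class of a point of $T$ is geometrically a multiple of the first Chern class of a torsion line bundle, and this makes our cycles invisible in cohomology. On the other hand, we take $S$ to be $v$-adically close to a union of planes. This restricts the norm group of the generic fibre of $X\to C/\mu_n$ and shows that the cycles are nonzero.

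We do not determine all fields with property $(R_\ell)$. Our method says nothing if all henselizations at nontrivial valuations are separably closed, as for the maximal solvable extension of $\Q$. The dimension in Theorem \ref{thm:fano} is large, and we have not tried to minimize it.

\section{Preliminaries}\label{sec:prelim}

Varieties are integral, separated and of finite type over a field. We write $k_s\subset\bar k$ for a separable and an algebraic closure of $k$. Cohomology is \'etale cohomology, and $H_{cont}$ is its continuous version \cite{jannsen}. The letter $n$ always denotes a power $\ell^r$, $r\geq1$, of a prime $\ell$ invertible in $k$. If $Y$ is a smooth variety and the divisor of $\varphi\in k(Y)^\ast$ is divisible by $n$, then the Kummer class of $\varphi$ extends uniquely to a class
$$
(\varphi)\in H^1(Y,\mu_n).
$$

Let $X$ be smooth and equi-dimensional over $k$, and let $N^\ast$ be the coniveau filtration. If $k$ is finitely generated, then $M^{2i-1}(X)$ is the image of $N^{i-1}H^{2i-1}_{cont}(X,\Q_\ell(i))$ in $H^{2i-1}(X,\Q_\ell/\Z_\ell(i))$. To compute $\lambda_X^i$ on an $n$-torsion class $[z]$, one writes $nz$ as a sum of divisors of rational functions on subvarieties of codimension $i-1$ and pushes their Kummer classes forward to $X$. For arbitrary $k$, one passes to the limit over finitely generated subfields. We use the following consequences of this construction; see \cite[\S 3.1 and \S 4.1]{AS}.
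\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} The map $\lambda_X^i$ commutes with extensions of the ground field.
\item\label{B2} If $n[z]=0$, then $\lambda_X^i([z])$ is the image of a class in $N^{i-1}H^{2i-1}(X,\mu_n^{\otimes i})$.
\item\label{B3} Let $\iota:Y\hookrightarrow X$ be a smooth closed subvariety of codimension $i-1$ and let $\varphi\in k(Y)^\ast$ satisfy $\dv(\varphi)=nz$. Then $\lambda_X^i([\iota_\ast z])$ is up to sign the image of $\iota_\ast(\varphi)\in H^{2i-1}(X,\mu_n^{\otimes i})$.
\end{enumerate}

Valuations are written additively. A henselization has the same value group and residue field as the given field. Let $(F,w)$ be a henselian valued field in which $n$ is invertible. We use the following standard facts; see \cite[Chapters 3--5]{EP} and \cite{kuhlmann}.
\begin{enumerate}[label=(V\arabic*)]
\item\label{V1} If $g\in F$ satisfies $w(g-1)>2w(n)$, then $g\in F^{\ast n}$.
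\item\label{V2} The valuation $w$ extends uniquely to each algebraic extension $M/F$, and $M$ is henselian. If $M/F$ is finite, then $w(\Nm_{M/F}g)=[M:F]\,w(g)$ for $g\in M^\ast$.
\item\label{V3} (Ostrowski.) If $M/F$ is finite, then the product of the ramification index and the residue degree divides $[M:F]$.
\end{enumerate}

Finally, let $Y$ be a smooth projective geometrically integral curve over $k$ and let $g\in k(Y)$ be a nonconstant function whose zeros and poles on $Y_{\bar k}$ are simple. We denote by $Y(\sqrt[n]{g})$ the fibre product of $g:Y\to\CP^1$ with the $n$-th power map $\CP^1\to\CP^1$. The two maps have disjoint branch loci, so this projective curve is smooth over $k$. It is a $\mu_n$-cover of $Y$, totally ramified above the zeros and poles of $g$ and \'etale elsewhere. In particular, it is geometrically integral.

\section{The norm group of the generic fibre}

The relation between zero-cycles on a fibration over a curve and the norm group of its generic fibre goes back to Bloch \cite{bloch-rational} and Colliot-Th\'el\`ene--Skorobogatov \cite{CTSk}. We need only its easy direction.

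\begin{lemma}\label{lem:norm}
Let $p:X\to B$ be a morphism of projective $K$-varieties with generic fibre $X_\eta$, where $B$ is a smooth geometrically integral curve. Let $F$ be a field containing $K(B)$ and let $\delta:F^\ast\to\Z$ be a homomorphism with $\delta(K^\ast)=0$. Assume that
$$
\delta(\Nm_{M/F}M^\ast)\subset n\Z
$$
for every finite extension $M/F$ with $X_\eta(M)\neq\emptyset$. Let $z$ be a zero-cycle on $X$ such that $p_\ast z=\dv(\varphi)$ as cycles, for some $\varphi\in K(B)^\ast$. If $[z]=0$ in $\CH_0(X)$, then $\delta(\varphi)\in n\Z$.
\end{lemma}

\begin{proof}
Write $z=\sum_Z\dv(g_Z)$ with integral curves $Z\subset X$ and $g_Z\in K(Z)^\ast$. By \cite[Proposition 1.4]{fulton}, the cycle $p_\ast\dv(g_Z)$ is the divisor of $\Nm_{K(Z)/K(B)}g_Z$ if $Z$ dominates $B$, and it is zero otherwise. Hence $\varphi$ is the product of these norms and of an element of $K^\ast$. If $Z$ dominates $B$, then each residue field $M$ of the finite $F$-algebra $K(Z)\otimes_{K(B)}F$ satisfies $X_\eta(M)\neq\emptyset$. In $F$, the norm of $g_Z$ is a product of norms from these fields $M$. The lemma follows.
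\end{proof}

We apply this to the following fields. Let $(K,v)$ be a valued field with value group $\Gamma$, and let $\theta\in K$ and $\rho\in\Gamma$. Order $\Gamma\times\Z$ lexicographically and identify $\Gamma$ with $\Gamma\times\{0\}$. The formula
\begin{align}\label{eq:w}
w\Big(\sum_i c_i(t-\theta)^i\Big)=\min_{c_i\neq0}\,\big(v(c_i)+i\rho,\;i\big)
\end{align}
defines a valuation on $K(t)$ that extends $v$. Its value group is $\Gamma\times\Z$ and its residue field is that of $K$. Let $F_{\theta,\rho}$ be the henselization of $(K(t),w)$ and let
$$
\delta:=\pr_2\circ w:F_{\theta,\rho}^\ast\longrightarrow\Z .
$$
Then $\delta(K^\ast)=0$ and $\delta(t-\theta)=1$. We regard the value group $\Gamma_M$ of a finite extension $M/F_{\theta,\rho}$ as a subgroup of $\Gamma_\Q\times\Q$, where $\Gamma_\Q=\Gamma\otimes\Q$.

\begin{lemma}\label{lem:delta}
Let $M$ be a finite extension of $F:=F_{\theta,\rho}$. Then $\delta(\Nm_{M/F}M^\ast)\subset n\Z$ in each of the following cases:
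\begin{enumerate}
\item\label{item:const} $K$ is henselian and $M$ contains an extension $K_1/K$ of degree $n$;
\item\label{item:ef} $n$ divides the residue degree of $M/F$ or the order of $(\Gamma_M\cap\Gamma_\Q)/\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (\ref{item:const}), the extension $K_1/K$ is separable because $n$ is invertible in $K$. Any extension of $w$ to $K_1(t)$ restricts to the unique extension of $v$ to $K_1$. It gives distinct values to the nonzero terms $c_i(t-\theta)^i$ with $c_i\in K_1$, so it is again given by (\ref{eq:w}). Thus $w$ has exactly one extension to $K_1(t)$. Hence $F_1:=K_1\otimes_KF$ is a field, namely the henselization of $K_1(t)$, and $\pr_2(\Gamma_{F_1})=\Z$. Since $F\subset F_1\subset M$, every norm from $M$ is a norm from $F_1$. As $[F_1:F]=n$, we conclude by \ref{V2}.

In case (\ref{item:ef}), let $f$ be the residue degree, let $e_0$ be the order of $(\Gamma_M\cap\Gamma_\Q)/\Gamma$, and write $\pr_2(\Gamma_M)=\frac1{e_1}\Z$. The ramification index of $M/F$ is $e_0e_1$. By \ref{V2} and \ref{V3},
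$$
\delta(\Nm_{M/F}M^\ast)=\frac{[M:F]}{e_1}\,\Z\subset e_0f\,\Z\subset n\Z. \qedhere
$$
\end{proof}

\section{A construction of Godeaux and Serre}\label{sec:threefold}

In this section $k$ is a field with a nontrivial valuation $v$. We use an explicit case of the Godeaux--Serre construction \cite{serre}. Degenerations of surfaces with torsion in the N\'eron--Severi group have been used before to study torsion cycles over algebraically closed fields; see \cite{Sch-griffiths,Ale-griffiths}.

\subsection{The surface}
Choose a $3\times3$ matrix $A=(a_{ij})$ over $k$ such that
\begin{enumerate}[label=(\roman*)]
\item\label{A1} each row of $A$ has sum $1$;
\item\label{A2} all minors of $A$ of size $1$, $2$ and $3$ are nonzero;
\item\label{A3} all entries of $A-I$ have valuation greater than $2v(n)$.
\end{enumerate}
To see that $A$ exists, note that the matrices with property \ref{A1} form an affine space whose coordinates are the six off-diagonal entries. Condition \ref{A2} defines an open subset, which is nonempty because we may rescale the rows of a general matrix. Condition \ref{A3} holds on a Zariski dense set of $k$-points, because $k$ has infinitely many elements of valuation greater than $2v(n)$.

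Let $S\subset\CP^5_k$, with coordinates $(x_1:x_2:x_3:y_1:y_2:y_3)$, be given by
\begin{align}\label{eq:S}
y_i^n=a_{i1}x_1^n+a_{i2}x_2^n+a_{i3}x_3^n,\qquad i=1,2,3 .
\end{align}
By \ref{A2}, any three columns of the matrix $(A\,|\,{-I})$ are linearly independent. So each point of $S$ has at least four nonzero coordinates, and the Jacobian matrix has rank three there. Thus $S$ is a smooth complete intersection surface; in particular, $S_{k_s}$ is connected and simply connected. The action $\zeta\cdot(x:y)=(x:\zeta y)$ of $\mu_n$ on $S$ is free, because $x\neq0$ and $y\neq0$ on $S$. We put
$$
T:=S/\mu_n .
$$
By \ref{A1}, $s_0:=(1:\dots:1)$ lies on $S$; let $P\in T(k)$ be its image. Let $L$ be the line bundle on $T$ whose local sections are the functions $g$ on $S$ with $g(\zeta\cdot s)=\zeta g(s)$.

\begin{lemma}\label{lem:beta}
There is a finite separable extension $k_1/k$ and a class $\beta\in H^2(T_{k_1},\mu_n)$ such that
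$$
\cl(P)=\beta\cup c_1(L)\ \in H^4(T_{k_1},\mu_n^{\otimes2}).
$$
\end{lemma}

\begin{proof}
Since $S_{k_s}\to T_{k_s}$ is the universal cover, Kummer theory shows that $\Pic(T_{k_s})[\ell^\infty]$ is cyclic of order $n$, generated by $L$. If $L^{\otimes m}\cong L'^{\otimes n}$ on $T_{k_s}$, then $L'$ lies in this group, so $L'^{\otimes n}$ is trivial and $n$ divides $m$. Hence $c_1(L)$ has order $n$ in $\Pic(T_{k_s})/n\subset H^2(T_{k_s},\mu_n)$. There is thus a homomorphism $H^2(T_{k_s},\mu_n)\to\Z/n$ that sends $c_1(L)$ to $1$. By Poincar\'e duality it is the cup product with a class $\beta$, and so $\cl(P)=\beta\cup c_1(L)$ over $k_s$. Since the coefficients are finite, both $\beta$ and this identity descend to a finite subextension of $k_s/k$.
\end{proof}

\subsection{The threefold}
Let $B$ be a smooth projective geometrically integral curve over $k$. Let $t\in k(B)$ be a function whose zeros and poles on $B_{\bar k}$ are simple and which has a $k$-rational pole. Let $C:=B(\sqrt[n]{t})$, so that $k(C)=k(B)(u)$ with $u^n=t$ and $u(\zeta\cdot c)=\zeta u(c)$. We consider the quotient by the diagonal action and its two projections:
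$$
X:=(S\times C)/\mu_n,\qquad p:X\longrightarrow B,\qquad q:X\longrightarrow T.
$$
The action is free, so $X$ is a smooth projective geometrically integral threefold and $q$ is smooth. The map $c\mapsto(s_0,c)$ induces an embedding
$$
\iota:C\hookrightarrow X
$$
with image $q^{-1}(P)$, and $p\circ\iota$ is the cover $C\to B$. The rational pole of $t$ lifts to $C$, and so $X(k)\neq\emptyset$.

\begin{lemma}\label{lem:points}
Let $X_\eta$ be the generic fibre of $p$. Let $(M,w)$ be a henselian valued field that contains $k(B)$, such that $w$ extends $v$. If $X_\eta(M)\neq\emptyset$, then $t\in M^{\ast n}$.
\end{lemma}

\begin{proof}
The $\mu_n$-invariant map $((x:y),c)\mapsto(x:y/u(c))$ identifies $X_\eta$ with the surface in $\CP^5_{k(B)}$ given by
$$
t\,y_i^n=a_{i1}x_1^n+a_{i2}x_2^n+a_{i3}x_3^n,\qquad i=1,2,3 .
$$
An $M$-point of this surface has $x\neq0$. Choose $i$ such that $w(x_i)$ is minimal. By \ref{A3}, the element
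$$
g:=t\,(y_i/x_i)^n=\sum_ja_{ij}(x_j/x_i)^n
$$
satisfies $w(g-1)>2v(n)$. By \ref{V1}, $g\in M^{\ast n}$, and so $t\in M^{\ast n}$.
\end{proof}

\begin{proposition}\label{prop:vanishing}
Let $k'/k$ be a finite separable extension that contains the field $k_1$ from Lemma \ref{lem:beta}. Let $\varphi'\in k'(B)^\ast$ be a function with the following property:
\begin{itemize}
\item[$(\ast)$] the divisor of $\varphi'$ on $B_{k'}$ is divisible by $n$, and at each zero and each pole of $t$, the function $\varphi'$ is a unit whose value is an $n$-th power in the residue field.
\end{itemize}
Let $\varphi:=\Nm_{k'(B)/k(B)}\varphi'$ and $z:=\iota_\ast\big(\tfrac1n\dv_C(\varphi)\big)$. Then $z$ is a zero-cycle on $X$ with $n[z]=0$ and $p_\ast z=\dv_B(\varphi)$. Moreover,
$$
\iota_\ast(\varphi)=0\ \in H^5(X,\mu_n^{\otimes3}),
$$
and hence $\lambda_X^3([z])=0$.
\end{proposition}

\begin{proof}
The divisor of $\varphi$ on $B$ is the pushforward of that of $\varphi'$, so it is divisible by $n$. The same then holds on $C$. Thus $z$ has integral coefficients and $n[z]=0$. Since $C\to B$ has degree $n$, we have $p_\ast z=\dv_B(\varphi)$.

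Put $\alpha':=(\varphi')\in H^1(B_{k'},\mu_n)$ and $\alpha:=(\varphi)\in H^1(B,\mu_n)$. We first show that
\begin{align}\label{eq:c1}
q^\ast c_1(L)\cup p^\ast\alpha'=0\ \in H^3(X_{k'},\mu_n^{\otimes2}).
\end{align}
The torsor $S\times C\to X$ is the pullback of $S\to T$ along $q$. The function $u$ is therefore a rational section of $q^\ast L$. Its divisor is $D_0-D_\infty$, where
$$
D_0=(S\times u^{-1}(0))/\mu_n\quad\text{and}\quad D_\infty=(S\times u^{-1}(\infty))/\mu_n
$$
are smooth. By the projection formula, the left hand side of (\ref{eq:c1}) is the difference of the Gysin images of the restrictions of $p^\ast\alpha'$ to $(D_0)_{k'}$ and $(D_\infty)_{k'}$. The morphism $p$ maps these divisors to the finite reduced schemes $t^{-1}(0)$ and $t^{-1}(\infty)$ in $B_{k'}$, on which $\alpha'$ vanishes by $(\ast)$. This proves (\ref{eq:c1}).

Let $\nu:X_{k'}\to X$ be the projection. The class $\alpha$ is the trace of $\alpha'$, and so $p^\ast\alpha=\nu_\ast p^\ast\alpha'$. The Kummer class of $\varphi$ on $C$ is $\iota^\ast p^\ast\alpha$, and $\iota_\ast1=q^\ast\cl(P)$. The projection formula and Lemma \ref{lem:beta} thus give
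$$
\iota_\ast(\varphi)=q^\ast\cl(P)\cup\nu_\ast p^\ast\alpha'
=\nu_\ast\big(q^\ast\beta\cup q^\ast c_1(L)\cup p^\ast\alpha'\big).
$$
This vanishes by (\ref{eq:c1}). The last assertion follows from \ref{B3}.
\end{proof}

\section{An auxiliary curve}

We now choose $B$ and the functions to which Proposition \ref{prop:vanishing} will be applied. The curve has to be defined over $k$, although we have no control over the field $k_1$.

\begin{proposition}\label{prop:curve}
Let $v$ be a valuation on $k$ as in Theorem \ref{thm:main}, let $k_1/k$ be a finite separable extension and let $s\geq1$. Then there are
\begin{itemize}
\item a smooth projective geometrically integral curve $B$ over $k$ and a function $t\in k(B)$ whose zeros and poles on $B_{\bar k}$ are simple and which has a $k$-rational pole;
\item fields $k_1\subset k'\subset K\subset k_s$ with $k'/k$ finite, and functions $\varphi_1',\dots,\varphi_s'\in k'(B)^\ast$ with property $(\ast)$, whose norms to $k(B)$ we denote by $\varphi_1,\dots,\varphi_s$;
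\item henselian valued fields $F_1,\dots,F_s$ that contain $K(B)$ and whose valuations extend $v$, and homomorphisms $\delta_j:F_j^\ast\to\Z$ with $\delta_j(K^\ast)=0$,
\end{itemize}
such that the following holds for $j=1,\dots,s$:
\begin{enumerate}
\item\label{item:dual} $\delta_j(\varphi_j)=1$ and $\delta_j(\varphi_i)=0$ for $i\neq j$;
\item\label{item:norms} if $M/F_j$ is finite and $t\in M^{\ast n}$, then $\delta_j(\Nm_{M/F_j}M^\ast)\subset n\Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Extend $v$ to $k_s$ and let $k^h\subset k_s$ be the corresponding henselization. The value group of $k$ is nonzero and cofinal in that of $k_s$. In particular, for any given bound in the latter group, infinitely many elements of $k$ have larger valuation.

\medskip
\noindent\textbf{Step 1.} \emph{The fields $k'$ and $K$.}
Let $K\subset k_s$ be the fixed field of an $\ell$-Sylow subgroup of the absolute Galois group of $k^hk_1(\sqrt{-1})$. Then $K$ is henselian and contains the $\ell$-th roots of unity. By the assumption on $v$, the Sylow subgroup is nontrivial, so it has a quotient of order $\ell$. By Kummer theory there is an element $a\in K^\ast\setminus K^{\ast\ell}$.

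Let $k':=k_1(a)$ and write $k'=k(\omega)$. For all but finitely many $b\in k$, the element $\theta:=a+b\omega$ has $[k':k]$ distinct conjugates over $k$. We choose such a $b$ with $v(b\omega/a)>2v(n)$. Then $k'=k(\theta)$, and $\theta/a\in K^{\ast n}$ by \ref{V1}. Hence $\theta\in K^\ast\setminus K^{\ast\ell}$. Since $\sqrt{-1}\in K$, it follows from \cite[Chapter VI, Theorem 9.1]{lang} that
\begin{align}\label{eq:irred}
Y^n-\theta\ \text{ is irreducible in }K[Y].
\end{align}

\medskip
\noindent\textbf{Step 2.} \emph{The curve and the functions.}
As $k^{\ast n}$ is infinite, we can choose $b_0,\dots,b_s\in k^\ast$ such that no two of the elements $\theta_j:=b_j^n\theta$ are conjugate over $k$. Let $f_j\in k[t]$ be the minimal polynomial of $\theta_j$ and put $f:=f_0f_1\cdots f_s$. This polynomial is monic and separable, and $f(0)\neq0$. Choose $\rho\in v(k^\ast)$ and then $\epsilon\in k^\ast$ such that
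\begin{align}\label{eq:rho}
\rho>v(\xi-\xi'),\qquad \rho>v(\xi)+2v(n),\qquad v(\epsilon)>\rho+2v(n)
\end{align}
for all distinct roots $\xi,\xi'\in k_s$ of $f$. We consider
$$
\psi:=\frac{f(t-\epsilon)}{f(t)}=\prod_{f(\xi)=0}\Big(1-\frac{\epsilon}{t-\xi}\Big)\ \in k(t).
$$
By (\ref{eq:rho}), no element $\xi+\epsilon$ is zero or a root of $f$. So the zeros and poles of $\psi$ are simple and different from $0$ and $\infty$, and its poles are the roots of $f$. We define
$$
B:=\CP^1_k(\sqrt[n]{\psi}).
$$
The map $t:B\to\CP^1$ is \'etale above $0$ and $\infty$. Since $\psi(\infty)=1$, it has a $k$-rational pole.

For $j=1,\dots,s$, we put
$$
\varphi_j':=\frac{t-\theta_j}{t-\theta_0},\qquad\text{so that}\qquad\varphi_j=\frac{f_j}{f_0}.
$$
The divisor of $\varphi_j'$ on $B_{k'}$ is divisible by $n$, because $B\to\CP^1$ is totally ramified above the roots of $f$. The values of $\varphi_j'$ at $t=0$ and $t=\infty$ are $(b_j/b_0)^n$ and $1$. Hence $(\ast)$ holds.

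\medskip
\noindent\textbf{Step 3.} \emph{The fields $F_j$.}
Let $F_j:=F_{\theta_j,\rho}$ be the henselization of $K(t)$ defined by (\ref{eq:w}), with valuation $w_j$ and $\delta_j=\pr_2\circ w_j$. We extend $w_j$ to $k_s(t)$ by the same formula. By (\ref{eq:rho}),
$$
w_j(t-\theta_j)=(\rho,1)\qquad\text{and}\qquad w_j(t-\xi)=(v(\theta_j-\xi),0)<(\rho,1)
$$
for every root $\xi\neq\theta_j$ of $f$. This proves (\ref{item:dual}). It also shows that for every root $\xi$ of $f$ we have
$$
w_j\big(\epsilon/(t-\xi)\big)\geq(v(\epsilon)-\rho,-1)>(2v(n),0).
$$
Hence $w_j(\psi-1)>2v(n)$, and $\psi\in F_j^{\ast n}$ by \ref{V1}. The choice of an $n$-th root of $\psi$ embeds $K(B)$ into $F_j$ over $K(t)$.

Similarly, $w_j(t/\theta_j-1)=(\rho-v(\theta_j),1)>(2v(n),0)$, so that $t/\theta_j$, and hence $t/\theta$, lies in $F_j^{\ast n}$. If $t$ is an $n$-th power in a finite extension $M/F_j$, then so is $\theta$. By (\ref{eq:irred}), $M$ then contains an extension of $K$ of degree $n$. Thus (\ref{item:norms}) follows from Lemma \ref{lem:delta}(\ref{item:const}).
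\end{proof}

\section{Fano hypersurfaces}

If $k$ is finitely generated, then the $\ell$-cohomological dimension of $k(\sqrt{-1})$ is finite; see \cite[Chapter II, \S 4]{serre-gc}. On hypersurfaces whose dimension is large compared to it, Bloch's map is almost zero.

\begin{lemma}\label{lem:lefschetz}
Let $k$ be an infinite finitely generated field and let $j:X\hookrightarrow\CP^{d+1}_k$ be a smooth hypersurface of dimension $d\geq\cd_\ell(k(\sqrt{-1}))+2$. Then $2\lambda_X^d=0$.
\end{lemma}

\begin{proof}
The complement $U$ of $X$ is affine of dimension $d+1$. By Artin's vanishing theorem and the Hochschild--Serre spectral sequence, $H^{2d}(U_{k(\sqrt{-1})},\Q_\ell/\Z_\ell(d+1))=0$. A trace argument shows that the corresponding group over $k$ is killed by $2$. By the Gysin sequence, the same holds for the kernel of
$$
j_\ast:H^{2d-1}(X,\Q_\ell/\Z_\ell(d))\longrightarrow H^{2d+1}(\CP^{d+1}_k,\Q_\ell/\Z_\ell(d+1)).
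$$

Let $[z]\in\CH_0(X)$ with $n[z]=0$. By \ref{B2}, $\lambda_X^d([z])$ is the image of a class $\gamma\in H^{2d-1}(X,\mu_n^{\otimes d})$ that vanishes outside a curve $Z\subset X$. If $h$ denotes the hyperplane class, then
$$
j_\ast\gamma=\sum_{i=0}^d\gamma_i\cup h^i\qquad\text{with}\quad\gamma_i\in H^{2d+1-2i}(k,\mu_n^{\otimes d+1-i}).
$$
Since $k$ is infinite, there is a linear subspace $\CP^{d-1}_k$ disjoint from $Z$. The restriction of $j_\ast\gamma$ to it vanishes, and so $\gamma_i=0$ for $i<d$. By Kummer theory, $\gamma_d$ lifts to a class $\hat\gamma_d\in H^1_{cont}(k,\Z_\ell(1))$. Consider
$$
\gamma':=\frac{1}{n\deg X}\,\hat\gamma_d\cup h^{d-1}\ \in N^{d-1}H^{2d-1}_{cont}(X,\Q_\ell(d)).
$$
As $j_\ast\gamma'=\frac1n\hat\gamma_d\cup h^d$, the images of $\gamma$ and $\gamma'$ in $H^{2d-1}(X,\Q_\ell/\Z_\ell(d))$ differ by an element of $\ker(j_\ast)$. The image of $\gamma'$ lies in $M^{2d-1}(X)$, and so $2\lambda_X^d([z])=0$.
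\end{proof}

The hypersurfaces in the next proposition are built from the classical anisotropic forms over valued fields that go back to Artin and Lang.

\begin{proposition}\label{prop:fano}
Let $k$ be as in Theorem \ref{thm:fano}. There is an infinite finitely generated subfield $k_0\subset k$ with the following property. For arbitrarily large $N$ there is a smooth, geometrically separably rationally connected Fano hypersurface $X_0\subset\CP^N_{k_0}$ with points $P,Q\in X_0(k_0)$, such that every integer that kills the class of $P-Q$ in $\CH_0(X_0\times_{k_0}k)$ is divisible by $n$.
\end{proposition}

\begin{proof}
The field $k$ has a valuation $v$, with value group $\Gamma$ and residue field $\kappa$, of one of the following types:
\begin{enumerate}[label=(\alph*)]
\item\label{typea} $\kappa$ is finite, and there is an $a\in k^\ast$ with $v(a)>0$ and $v(a)\notin\ell\Gamma$;
\item\label{typeb} there are $a,a'\in k^\ast$ whose values are positive and linearly independent in $\Gamma/\ell\Gamma$.
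\end{enumerate}
Indeed, local fields are of type \ref{typea}. In the remaining cases, $k$ is finite over a purely transcendental extension of the prime field or of the given base field. We take the lexicographic valuation in the variables, composed with a $p$-adic valuation if $k$ is finitely generated over $\Q$, and extend it to $k$. In case \ref{typea} we put $a':=1$. Let $k_0$ be a finitely generated subfield that contains $a$ and $a'$ and, in case \ref{typea}, a set of representatives of $\kappa$.

Let $b\geq2n$ be any power of $\ell$ and put
$$
m:=nb,\qquad N:=b^2,\qquad\gamma:=b\,v(aa').
$$
Let $F:=F_{0,0}$ be the henselization of $k(t)$ defined by (\ref{eq:w}) with $\theta=0$ and $\rho=0$, so that $w(t)=(0,1)$.

\medskip
\noindent\textbf{Step 1.} \emph{There is a form $\Phi$ over $k_0$ of degree $m$ in $N$ variables $y_{ij}$, $0\leq i,j<b$, such that for every finite extension $M/F$ that does not satisfy condition \textup{(\ref{item:ef})} of Lemma \ref{lem:delta}, and every nonzero $y\in M^N$,}
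\begin{align}\label{eq:Phi}
w(\Phi(y))\leq\gamma+m\min_{i,j}w(y_{ij}).
\end{align}

In case \ref{typeb}, we take $\Phi:=\sum_{i,j}a^ia'^jy_{ij}^m$. It suffices to show that the nonzero summands have distinct values. Otherwise $(iv(a)+jv(a'))/m\in\Gamma_M$ for some $(i,j)\neq(0,0)$ with $|i|,|j|<b$. This element has order $m/\gcd(m,i,j)$ in $\Gamma_\Q/\Gamma$. That order is a multiple of $n$, contrary to the assumption on $M$.

In case \ref{typea}, let $\kappa(\omega)/\kappa$ be the extension of degree $m$. Let $\Psi$ be a form over the valuation ring of $k_0$ that lifts the norm form
$$
\Nm_{\kappa(\omega)/\kappa}(y_0+y_1\omega+\dots+y_{b-1}\omega^{b-1}).
$$
The residue degree $f$ of $M/F$ is not divisible by $n$. So each conjugate of $\omega$ has degree $m/\gcd(m,f)>b$ over the residue field of $M$, and the norm form has no nontrivial zero in that field. Hence $w(\Psi(y_0,\dots,y_{b-1}))=m\min_jw(y_j)$ on $M^b$. We take $\Phi:=\sum_ia^i\Psi(y_{i0},\dots,y_{i,b-1})$. As before, two nonzero summands cannot have the same value, because $iv(a)/m$ has order divisible by $n$ in $\Gamma_\Q/\Gamma$ for $0<|i|<b$. This proves (\ref{eq:Phi}).

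\medskip
\noindent\textbf{Step 2.} \emph{The hypersurface.}
Let $P=(1:0:\dots:0)$ and $Q=(0:1:0:\dots:0)$ in $\CP^N$, and let $V$ be the space of forms of degree $2m$ that vanish at $P$ and $Q$. Since $2m\leq N$, a general hypersurface of degree $2m$ in $\CP^N$ is smooth, Fano and separably rationally connected \cite{CZ}. The group $\operatorname{PGL}_{N+1}$ is transitive on pairs of distinct points, so the same holds for a general member of $V$. A general member of $V$ also meets $\{x_0=x_1=0\}$ transversally. The forms in $V$ whose coefficients lie in $k_0$ and have valuation greater than $\gamma$ are Zariski dense. We may thus choose such a form $H$ for which
\begin{align}\label{eq:X0}
X_0:=\{\Phi(x_0x_1,x_2^2,\dots,x_N^2)+H(x_0,\dots,x_N)=0\}\subset\CP^N_{k_0}
\end{align}
has all of these properties. Note that $P,Q\in X_0(k_0)$.

\medskip
\noindent\textbf{Step 3.} \emph{The order of $P-Q$.}
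Let $\tilde X$ be the blow-up of $X:=X_0\times_{k_0}k$ along the smooth centre $X\cap\{x_0=x_1=0\}$. Then $\CH_0(\tilde X)\cong\CH_0(X)$, and $t=x_1/x_0$ defines a morphism $p:\tilde X\to\CP^1_k$ with $p_\ast(P-Q)=\dv(t)$.

Let $M/F$ be a finite extension over which the generic fibre of $p$ has a point. This point is a solution $x\in M^{N+1}$ of (\ref{eq:X0}) with $x_1=tx_0$, and we may assume that $\min_iw(x_i)=0$. Either $w(x_i)=0$ for some $i\geq2$, or $w(x_0)=0$ and hence $w(x_0x_1)=(0,1)$. If $M$ did not satisfy condition (\ref{item:ef}) of Lemma \ref{lem:delta}, then (\ref{eq:Phi}) would give
$$
w(\Phi(x_0x_1,x_2^2,\dots,x_N^2))\leq(\gamma,m)<w(H(x)),
$$
which contradicts (\ref{eq:X0}). Therefore $\delta(\Nm_{M/F}M^\ast)\subset n\Z$ by Lemma \ref{lem:delta}. If an integer $c$ kills the class of $P-Q$, then Lemma \ref{lem:norm} shows that $c=\delta(t^c)\in n\Z$.
\end{proof}

\section{Proof of the main results}

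\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $n=\ell^r$ and $s\geq 1$ such that $G$ embeds into $(\Z/n)^s$. Let $S$ be the surface (\ref{eq:S}) and let $k_1$ be as in Lemma \ref{lem:beta}. We apply Proposition \ref{prop:curve} and let $X=(S\times C)/\mu_n$ be the threefold attached to $(B,t)$ in Section \ref{sec:threefold}. It is smooth, projective and geometrically integral over $k$, and it has a $k$-point. By Proposition \ref{prop:vanishing}, the functions $\varphi_j'$ give zero-cycles $z_1,\dots,z_s$ on $X$ with
$$
n[z_j]=0,\qquad\lambda_X^3([z_j])=0,\qquad p_\ast z_j=\dv_B(\varphi_j).
$$

Suppose that $z=\sum_ic_iz_i$, with $c_i\in\Z$, is rationally equivalent to zero on $X$, and hence on $X_K$. We have $p_\ast z=\dv(\varphi)$ for $\varphi=\prod_i\varphi_i^{c_i}$. By Lemma \ref{lem:points} and Proposition \ref{prop:curve}(\ref{item:norms}), each pair $(F_j,\delta_j)$ satisfies the assumptions of Lemma \ref{lem:norm} for the morphism $X_K\to B_K$. Together with Proposition \ref{prop:curve}(\ref{item:dual}), this gives
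$$
c_j=\delta_j(\varphi)\in n\Z\qquad\text{for }j=1,\dots,s.
$$
So the classes $[z_j]$ generate a subgroup of $\ker(\lambda_X^3)$ that is isomorphic to $(\Z/n)^s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:classification}]
Finite fields have property $(R_\ell)$ by \cite{KS,CTSS}. An infinite finitely generated field has a nontrivial discrete valuation, so $(R_\ell)$ fails for it by Theorem \ref{thm:main}. This proves (1).

Let $k$ be as in (2). If all finite extensions of $k$ have degree prime to $\ell$, then $\CH_0(X)[\ell^\infty]$ injects into $\CH_0(X_{\bar k})$ by a norm argument. Property $(R_\ell)$ then follows from \ref{B1} and from Roitman's theorem \cite{roitman,bloch}, applied to the components of $X_{\bar k}$. Otherwise, the $\ell$-Sylow subgroups of the absolute Galois group of $k$ are nontrivial. By the Artin--Schreier theorem, they could then be finite only if $\ell=2$ and $k$ is formally real. So they are infinite, and Theorem \ref{thm:main} applies.
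\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range}]
Let $X$, $z_1$ and $\varphi_1$ be as in the proof of Theorem \ref{thm:main}. Put $X':=X\times\CP^{d-3}$ and let $\Lambda\subset\CP^{d-3}$ be a linear subspace of codimension $i-3$. The $n$-torsion class $[z_1\times\Lambda]\in\CH^i(X')$ is nonzero by the projective bundle formula. By \ref{B3}, applied to $C\times\Lambda$, its image under $\lambda^i_{X'}$ is represented up to sign by $\pr_1^\ast\iota_\ast(\varphi_1)\cup\pr_2^\ast\cl(\Lambda)$. This class vanishes by Proposition \ref{prop:vanishing}. Jannsen's map on torsion cycles factors through $\lambda^i_{X'}$ by \cite[Lemma 4.7]{AS}, so it is not injective either.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fano}]
Apply Proposition \ref{prop:fano} with $n=\ell^{r+1}$ and $N\geq\cd_\ell(k_0(\sqrt{-1}))+3$, and put $X:=X_0\times_{k_0}k$. Since $X_0$ is geometrically rationally connected, the class of $P-Q$ in $\CH_0(X_0)$ is torsion. Multiplying it by a suitable integer prime to $\ell$, we obtain a class $z\in\CH_0(X_0)[\ell^\infty]$ whose base change $z_k$ has order divisible by $\ell^{r+1}$. By Lemma \ref{lem:lefschetz} and \ref{B1}, the class $2z_k$ lies in the kernel of $\lambda_X^{\dim X}$. Its order is divisible by $\ell^r$, so one of its multiples has order exactly $\ell^r$.
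\end{proof}

\begin{thebibliography}{CTSS83}

\bibitem[Ale23]{Ale-griffiths} T. Alexandrou, \emph{Torsion in Griffiths groups}, arXiv:2303.04083.

\bibitem[Ale24]{Ale-two} T. Alexandrou, \emph{Two cycle class maps on torsion cycles}, arXiv:2401.11014.

\bibitem[AS23]{AS} T. Alexandrou and S. Schreieder, \emph{On Bloch's map for torsion cycles over non-closed fields}, Forum Math. Sigma \textbf{11} (2023); arXiv:2210.03201.

\bibitem[Blo79]{bloch} S. Bloch, \emph{Torsion algebraic cycles and a theorem of Roitman}, Compositio Math. \textbf{39} (1979), 107--127.

\bibitem[Blo81]{bloch-rational} S. Bloch, \emph{On the Chow groups of certain rational surfaces}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{14} (1981), 41--59.

\bibitem[CZ14]{CZ} Q. Chen and Y. Zhu, \emph{Very free curves on Fano complete intersections}, Algebr. Geom. \textbf{1} (2014), 558--572.

\bibitem[CTSS83]{CTSS} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc and C. Soul\'e, \emph{Torsion dans le groupe de Chow de codimension deux}, Duke Math. J. \textbf{50} (1983), 763--801.

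\bibitem[CTSc22]{CTSc} J.-L. Colliot-Th\'el\`ene and F. Scavia, \emph{Sur l'injectivit\'e de l'application cycle de Jannsen}, arXiv:2212.05761.

\bibitem[CTSk93]{CTSk} J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov, \emph{Groupe de Chow des z\'ero-cycles sur les fibr\'es en quadriques}, K-Theory \textbf{7} (1993), 477--500.

\bibitem[EP05]{EP} A. J. Engler and A. Prestel, \emph{Valued fields}, Springer, 2005.

\bibitem[EW16]{EW} H. Esnault and O. Wittenberg, \emph{On the cycle class map for zero-cycles over local fields}, with an appendix by S. Bloch, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016), 483--520.

\bibitem[Ful98]{fulton} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[Jan88]{jannsen} U. Jannsen, \emph{Continuous \'etale cohomology}, Math. Ann. \textbf{280} (1988), 207--245.

\bibitem[KS83]{KS} K. Kato and S. Saito, \emph{Unramified class field theory of arithmetical surfaces}, Ann. of Math. \textbf{118} (1983), 241--275.

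\bibitem[Kuh11]{kuhlmann} F.-V. Kuhlmann, \emph{The defect}, in: Commutative algebra: Noetherian and non-Noetherian perspectives, Springer, 2011, 277--318.

\bibitem[Lan02]{lang} S. Lang, \emph{Algebra}, revised third edition, Springer, 2002.

\bibitem[Ott26]{ottem} J. C. Ottem, \emph{A remark on cohomological and Chow decompositions of the diagonal}, arXiv:2611.31152.

\bibitem[PS95]{PS} R. Parimala and V. Suresh, \emph{Zero-cycles on quadric fibrations: finiteness theorems and the cycle map}, Invent. Math. \textbf{122} (1995), 83--117.

\bibitem[Roi80]{roitman} A. A. Roitman, \emph{The torsion of the group of $0$-cycles modulo rational equivalence}, Ann. of Math. \textbf{111} (1980), 553--569.

\bibitem[SS23]{SS} F. Scavia and F. Suzuki, \emph{Non-injectivity of the cycle class map in continuous $\ell$-adic cohomology}, Forum Math. Sigma \textbf{11} (2023), e6.

\bibitem[Scho00]{schoen} C. Schoen, \emph{On certain exterior product maps of Chow groups}, Math. Res. Lett. \textbf{7} (2000), 177--194.

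\bibitem[Schr20]{Sch-griffiths} S. Schreieder, \emph{Infinite torsion in Griffiths groups}, arXiv:2011.15047.

\bibitem[Ser58]{serre} J.-P. Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'ia algebraica, Mexico City, 1958, 24--53.

\bibitem[Ser97]{serre-gc} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\end{thebibliography}

\end{document}
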